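\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\aA}{\mathcal A}
\newcommand{\aB}{\mathcal B}
\newcommand{\aC}{\mathcal C}
\newcommand{\aD}{\mathcal D}
\newcommand{\hH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\gau}{gau}

\title{A Graph Proof of the Lifting Theorem\\ for Noncommutative Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schwieger and Wagner's criterion for lifting a $^*$-automorphism from the base of a noncommutative principal bundle to its total space. The lift is obtained by writing down generators for its graph. Over the dual numbers, the same argument yields their Atiyah sequence.

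\medskip\noindent
\emph{Key words:} noncommutative principal bundle; factor system; lifting; Atiyah sequence

\noindent
\emph{2020 Mathematics Subject Classification:} 46L55; 46L85; 46L87
\end{abstract}

\section{Introduction}

A basic question about a principal $G$-bundle $Q\to M$ is which symmetries of $M$ come from equivariant symmetries of $Q$. A diffeomorphism does so exactly when it preserves the isomorphism class of the bundle. A vector field always does, and this is recorded in the Atiyah sequence~\cite{Ati57}
\[
 0\longrightarrow \mathfrak{gau}(Q)\longrightarrow \mathcal V(Q)^G\longrightarrow \mathcal V(M)\longrightarrow 0 .
\]
In noncommutative geometry the bundle becomes a free action of a compact group $G$ on a unital C$^*$-algebra $\aA$, and the base becomes the fixed point algebra $\aB$. The central theorem of Schwieger and Wagner in~\cite[Theorem~4.1]{SW22} says that a $^*$-automorphism $\beta$ of $\aB$ lifts to $\aA$ exactly when it preserves the factor system of the action up to conjugacy. From this they derive a lifting criterion for derivations and a noncommutative Atiyah sequence.

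Their proof defines the lift on each isotypic component, checks that it is bijective, multiplicative, involutive, and compatible with the $\aB$-valued inner product, and extends it to $\aA$ through the Hilbert module $L^2(\aA)$. It relies on a formula for the involution in terms of the factor system, which is imported from~\cite{Ne13,SW17}. One can also deduce the theorem from the classification of free actions~\cite[Theorem~4.4]{SW17} or from Neshveyev's duality~\cite{Ne13}, but the construction of the lift is then contained in the cited result.

The aim of this note is a proof that needs none of this. A factor system comes from a family $s$ of equivariant isometries, and the conjugacy provides a second family $t$. We consider the C$^*$-subalgebra of $\aA\oplus\aA$ generated by the graph of $\beta$ and the matrix entries of $(s,t)$. Its fixed point algebra is just the graph of $\beta$, and this forces it to be the graph of a $^*$-automorphism. Beyond elementary C$^*$-algebra theory, the only tools are averaging over $G$ and the Peter--Weyl theorem.

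The ingredients have precedents. Producing an isomorphism from a diagonal subalgebra is a classical device, familiar from the isomorphism theorem for semisimple Lie algebras~\cite[Section~14.2]{Hum72}. Testing injectivity on fixed points is the standard step in gauge-invariant uniqueness theorems (see, e.g.,~\cite[Section~6]{Kat04}). For dense subalgebras of $\aB$, Lemma~\ref{lem:sub} below is due to Schwieger and Wagner (see~\cite[Section~5.1]{SW20} and~\cite[Section~7]{SW22}), who use it to define smooth elements. Our observation is that this lemma, which has a brief direct proof, gives the lifting theorems when it is applied to a graph.

Related extension problems were studied for automorphisms of crossed products by group duals in~\cite{BDLR93,CV10}, and for derivations under compact Abelian group actions in~\cite{BCER84}. Recently, Arnlind and Wagner~\cite{AW26} established the lifting criterion for derivations and the Atiyah sequence for strongly graded rings.

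\subsection*{Organization of the article}

Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:fac} we recall factor systems and describe the algebra generated by the underlying isometries. Section~\ref{sec:lift} proves the lifting theorem (Theorem~\ref{thm:main}). In Section~\ref{sec:Atiyah} we apply the same method to derivations (Theorem~\ref{thm:der}) and reach the Atiyah sequence without passing through 1-parameter groups.

\section{Preliminaries and notation}\label{sec:pre}

\noindent{\bf About groups.}
Throughout, $G$ is a compact group with Haar probability measure $dg$. A representation is a continuous homomorphism $\sigma$ from $G$ to a unitary matrix group, and $\bar\sigma$ is its entrywise complex conjugate. We fix a set $\operatorname{Irr}(G)$ of representatives of the irreducible representations; it contains the trivial representation~$1$.

\medskip\noindent{\bf About actions.}
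A \emph{$G$-algebra} is a unital Banach $^*$-algebra $\aC$ with a strongly continuous action $\alpha$ of $G$ by $^*$-automorphisms. The average
\[
 P(x):=\int_G\alpha_g(x)\,dg
\]
is a continuous projection onto the fixed point algebra $\aC^G$. If $\aC$ is a C$^*$-algebra, we speak of a \emph{C$^*$-dynamical system}. In that case $P$ is faithful: $P(x^*x)=0$ implies $x=0$, because the integrand is continuous and positive.

\medskip\noindent{\bf About matrices.}
Maps between algebras are applied to matrices entrywise. In a formula involving a pair $(\sigma,\pi)$ of representations, matrices labelled by $\sigma$ act on the first tensor leg and those labelled by $\pi$ on the second. For example, $s(\sigma)s(\pi)$ has the entries $s(\sigma)_{ij}s(\pi)_{kl}$.

\medskip\noindent{\bf About freeness.}
A \emph{frame} in a $G$-algebra $\aC$ is a family of $(n_\sigma\times\dim\sigma)$-matrices $s(\sigma)$ over $\aC$, $\sigma\in\operatorname{Irr}(G)$, such that $s(1)=1$ and
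\begin{equation}\label{eq:frame}
 s(\sigma)^*s(\sigma)=1,\qquad \alpha_g(s(\sigma))=s(\sigma)\sigma_g\quad\text{for all } g\in G .
\end{equation}
A C$^*$-dynamical system is \emph{free} if it has a frame. This is equivalent to Ellwood's definition used in~\cite{SW22} (see~\cite[Theorem~3.2 and Lemma~3.3]{SW17}). The equivalence plays no role in our proofs, since a factor system comes with a frame by definition.

Families indexed by $\operatorname{Irr}(G)$ are extended by direct sums. For any other representation $\rho$, fix a unitary matrix $u$ with $u\rho u^*=\sigma_1\oplus\dots\oplus\sigma_m$, where $\sigma_i\in\operatorname{Irr}(G)$, and put $s(\rho):=\diag(s(\sigma_i))\,u$. Then~\eqref{eq:frame} also holds for $\rho$. For a family of $(n_\sigma\times n_\sigma)$-matrices $v(\sigma)$, put $v(\rho):=\diag(v(\sigma_i))$.

\section{Factor systems}\label{sec:fac}

The \emph{factor system} $(\hH,\gamma,\omega)$ of a frame $s$ in $\aC$ consists of the spaces $\hH_\sigma:=\mathbb C^{n_\sigma}$ together with
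\begin{equation}\label{eq:fac}
 \gamma_\sigma(b):=s(\sigma)\,b\,s(\sigma)^*,\qquad
 \omega(\sigma,\pi):=s(\sigma)s(\pi)s(\sigma\otimes\pi)^*,
\end{equation}
where $b\in\aC^G$. By~\eqref{eq:frame}, these are matrices over $\aC^G$, and
\begin{equation}\label{eq:rules}
 s(\sigma)\,b=\gamma_\sigma(b)s(\sigma),\qquad
 s(\sigma)s(\pi)=\omega(\sigma,\pi)s(\sigma\otimes\pi).
\end{equation}
For a unital $^*$-subalgebra $\aD\subseteq\aC^G$ we write
\[
 \aD[s]:=\Span\{d\,s(\sigma)_{ij} : d\in\aD,\ \sigma\in\operatorname{Irr}(G),\ i\le n_\sigma,\ j\le\dim\sigma\}.
\]

\begin{Lemma}\label{lem:dense}
For every frame $s$ in a $G$-algebra $\aC$, the space $\aC^G[s]$ is dense in $\aC$.
\end{Lemma}

\begin{proof}
By the Peter--Weyl theorem, the finite-dimensional irreducible invariant subspaces span a dense subspace of $\aC$. Each of them has a basis which, written as a row $x$, satisfies $\alpha_g(x)=x\sigma_g$ for some $\sigma\in\operatorname{Irr}(G)$. Then $xs(\sigma)^*$ is fixed by $G$, and $x=(xs(\sigma)^*)s(\sigma)$.
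\end{proof}

\begin{Lemma}\label{lem:sub}
Let $s$ be a frame in a $G$-algebra $\aC$, and let $\aD\subseteq\aC^G$ be a unital $^*$-subalgebra that contains the entries of $\gamma_\sigma(d)$ and $\omega(\sigma,\pi)$ for all $d\in\aD$ and $\sigma,\pi\in\operatorname{Irr}(G)$. Then $\aD[s]$ is a $G$-invariant $^*$-subalgebra of $\aC$, and $P(\aD[s])=\aD$.
\end{Lemma}

\begin{proof}
Invariance follows from~\eqref{eq:frame}. Since $s(1)=1$ and $\int_G\sigma_g\,dg=0$ for irreducible $\sigma\ne1$, we have $P(\aD[s])=\aD$. By~\eqref{eq:rules},
\[
 d\,s(\sigma)\,d'\,s(\pi)=d\,\gamma_\sigma(d')\,\omega(\sigma,\pi)\,s(\sigma\otimes\pi)
\]
for $d,d'\in\aD$, so $\aD[s]$ is an algebra.

It remains to show that $s(\sigma)_{ij}^*\in\aD[s]$. Let $c:=s(\bar\sigma)\cdot s(\sigma)^{\mathsf T}$ be the ordinary matrix product of $s(\bar\sigma)$ with the transpose of $s(\sigma)$. Its entries lie in the algebra $\aD[s]$, and they are fixed by $G$ because $\bar\sigma_g\sigma_g^{\mathsf T}=1$. Hence they lie in $P(\aD[s])=\aD$. Taking adjoints in $s(\sigma)^{\mathsf T}=s(\bar\sigma)^*c$ gives $s(\sigma)_{ij}^*=(c^*s(\bar\sigma))_{ij}\in\aD[s]$.
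\end{proof}

\section{Lifting an automorphism}\label{sec:lift}

From now on, $(\aA,G,\alpha)$ is a free C$^*$-dynamical system and $\aB:=\aA^G$. A \emph{lift} of a $^*$-automorphism $\beta$ of $\aB$ is a $G$-equivariant $^*$-automorphism of $\aA$ that extends $\beta$. Given the factor system $(\hH,\gamma,\omega)$ of a frame in $\aA$, put
\[
 \gamma^\beta_\sigma:=\beta\circ\gamma_\sigma\circ\beta^{-1},\qquad
 \omega^\beta(\sigma,\pi):=\beta(\omega(\sigma,\pi)).
\]

\begin{Definition}[{\cite[Definition~3.1]{SW22}}]
The triples $(\hH,\gamma,\omega)$ and $(\hH,\gamma^\beta,\omega^\beta)$ are \emph{conjugated} if some family of partial isometries $v(\sigma)\in M_{n_\sigma}(\aB)$ with $v(1)=1$ satisfies
\begin{gather}
 v(\sigma)\gamma_\sigma(b)v(\sigma)^*=\gamma^\beta_\sigma(b),\qquad
 v(\sigma)^*\gamma^\beta_\sigma(b)v(\sigma)=\gamma_\sigma(b),\label{eq:conj1}\\
 v(\sigma)\gamma_\sigma(v(\pi))\omega(\sigma,\pi)=\omega^\beta(\sigma,\pi)v(\sigma\otimes\pi)\label{eq:conj2}
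\end{gather}
for all $b\in\aB$ and $\sigma,\pi\in\operatorname{Irr}(G)$.
\end{Definition}

\begin{Theorem}[{Schwieger--Wagner \cite[Theorem~4.1]{SW22}}]\label{thm:main}
Let $s$ be any frame in $\aA$ and let $(\hH,\gamma,\omega)$ be its factor system. For a $^*$-automorphism $\beta$ of $\aB$, these two conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\beta$ has a lift.
\item[$(b)$] $(\hH,\gamma,\omega)$ and $(\hH,\gamma^\beta,\omega^\beta)$ are conjugated.
\end{enumerate}
Moreover, each family $v$ implementing the conjugacy determines a unique lift $\hat\beta$ such that $\hat\beta(s(\sigma))=v(\sigma)s(\sigma)$ for all $\sigma$.
\end{Theorem}

The proof consists of two lemmas. The first is the usual change of frame (cf.~\cite[Lemma~4.3]{SW17}), which restates condition~(b).

\begin{Lemma}\label{lem:frames}
Condition $(b)$ holds if and only if $(\hH,\gamma^\beta,\omega^\beta)$ is the factor system of a frame $t$ in $\aA$. If $v$ implements the conjugacy, one may take $t(\sigma)=v(\sigma)s(\sigma)$.
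\end{Lemma}

\begin{proof}
We omit the label $\sigma$ where no confusion can arise. Whenever $t=vs$ with matrices $v$ over $\aB$, the first rule in~\eqref{eq:rules} gives
\begin{equation}\label{eq:change}
 v(\sigma)\gamma_\sigma(v(\pi))\omega(\sigma,\pi)=t(\sigma)t(\pi)s(\sigma\otimes\pi)^*.
\end{equation}

Given the frame $t$, put $v:=ts^*$. These are partial isometries over $\aB$ with $v(1)=1$, $vs=t$, and $v^*t=s$. The last two identities give~\eqref{eq:conj1}. The right-hand side of~\eqref{eq:change} equals $\omega^\beta(\sigma,\pi)t(\sigma\otimes\pi)s(\sigma\otimes\pi)^*$, which gives~\eqref{eq:conj2}.

Conversely, given $v$, put $t:=vs$. By~\eqref{eq:conj1}, we have $tbt^*=\gamma^\beta(b)$ and $v^*tt^*v=ss^*$. Multiplying the latter by $s^*$ on the left and $s$ on the right yields $(t^*t)^2=1$. Hence $t^*t=1$, and $t$ is a frame. By~\eqref{eq:conj2} and~\eqref{eq:change}, we have $t(\sigma)t(\pi)=\omega^\beta(\sigma,\pi)t(\sigma\otimes\pi)$, and therefore
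\[
 t(\sigma)t(\pi)t(\sigma\otimes\pi)^*
 =\beta\bigl(\omega(\sigma,\pi)\gamma_{\sigma\otimes\pi}(1)\bigr)
 =\omega^\beta(\sigma,\pi).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:graph}
If $t$ is a frame in $\aA$ with factor system $(\hH,\gamma^\beta,\omega^\beta)$, then $\beta$ has a unique lift $\hat\beta$ such that $\hat\beta(s(\sigma))=t(\sigma)$ for all $\sigma$.
\end{Lemma}

\begin{proof}
Let $G$ act diagonally on $\aA\oplus\aA$. Consider the frame and the C$^*$-subalgebra
\[
 r(\sigma):=(s(\sigma),t(\sigma)),\qquad \aD:=\{(b,\beta(b)) : b\in\aB\}.
\]
By the hypothesis on $t$,
\begin{align*}
 r(\sigma)\,(b,\beta(b))\,r(\sigma)^*&=\bigl(\gamma_\sigma(b),\beta(\gamma_\sigma(b))\bigr),\\
 r(\sigma)r(\pi)r(\sigma\otimes\pi)^*&=\bigl(\omega(\sigma,\pi),\beta(\omega(\sigma,\pi))\bigr)
\end{align*}
are matrices over $\aD$. Lemma~\ref{lem:sub} thus shows that the closure $\Gamma$ of $\aD[r]$ is a $G$-invariant C$^*$-subalgebra of $\aA\oplus\aA$ with $P(\Gamma)=\aD$. In particular,
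\[
 P(y^*y)=\beta(P(x^*x))\qquad\text{for all }(x,y)\in\Gamma .
\]
Since $P$ is faithful, $x=0$ if and only if $y=0$. So both coordinate projections $\Gamma\to\aA$ are injective $^*$-homomorphisms. Their ranges are closed and contain $\aB[s]$ and $\aB[t]$, respectively, so both are surjective by Lemma~\ref{lem:dense}.

Hence $\Gamma$ is the graph of a $^*$-automorphism $\hat\beta$ of $\aA$. It is equivariant because $\Gamma$ is invariant. It extends $\beta$ and sends $s$ to $t$ because $\Gamma$ contains $\aD$ and the entries of $r$. Uniqueness follows from Lemma~\ref{lem:dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\hat\beta$ is a lift, then $\hat\beta(s)$ is a frame, and applying $\hat\beta$ to~\eqref{eq:fac} shows that its factor system is $(\hH,\gamma^\beta,\omega^\beta)$. So (b) holds by Lemma~\ref{lem:frames}. The converse and the last assertion follow from Lemmas~\ref{lem:frames} and~\ref{lem:graph}.
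\end{proof}

\begin{Remark}
The lift satisfies $\hat\beta(\Tr(ys(\sigma)))=\Tr(\beta(y)v(\sigma)s(\sigma))$ for every $(\dim\sigma\times n_\sigma)$-matrix $y$ over $\aB$. It is therefore the lift constructed in~\cite[equation~(4.1)]{SW22} and used in the applications there.
\end{Remark}

\section{The Atiyah sequence}\label{sec:Atiyah}

We now take the setting of~\cite[Section~7]{SW22}. Fix a frame $s$ in $\aA$ and a dense unital $^*$-subalgebra $\aB_0\subseteq\aB$ that contains the entries of all $\gamma_\sigma(b)$, $b\in\aB_0$, and of all $\omega(\sigma,\pi)$. By Lemmas~\ref{lem:dense} and~\ref{lem:sub}, $\aA_0:=\aB_0[s]$ is a dense invariant $^*$-subalgebra of $\aA$ with $\aA_0^G=\aB_0$. A \emph{lift} of a $^*$-derivation of $\aB_0$ is an extension to a $G$-equivariant $^*$-derivation of $\aA_0$.

\begin{Theorem}[{\cite[Corollary~7.1]{SW22}}]\label{thm:der}
For a $^*$-derivation $\delta$ of $\aB_0$, these two conditions are equivalent:
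\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\delta$ has a lift.
\item[$(b)$] Some family $H(\sigma)\in M_{n_\sigma}(\aB_0)$ with $H(1)=0$ satisfies, for all $b\in\aB_0$ and $\sigma,\pi\in\operatorname{Irr}(G)$,
\begin{align}
 \delta(\gamma_\sigma(b))&=\gamma_\sigma(\delta(b))+H(\sigma)\gamma_\sigma(b)+\gamma_\sigma(b)H(\sigma)^*,\label{eq:der1}\\
 \delta(\omega(\sigma,\pi))&=\bigl(H(\sigma)+\gamma_\sigma(H(\pi))\bigr)\omega(\sigma,\pi)+\omega(\sigma,\pi)H(\sigma\otimes\pi)^*.\label{eq:der2}
\end{align}
\end{enumerate}
Moreover, each such family determines a unique lift $\hat\delta$ with $\hat\delta(s(\sigma))=H(\sigma)s(\sigma)$ for all $\sigma$.
\end{Theorem}

\begin{proof}
Given a lift $\hat\delta$, put $H:=\hat\delta(s)s^*$. These are matrices over $\aA_0^G=\aB_0$ with $H(1)=0$ and $\hat\delta(s)=Hs$. Applying the Leibniz rule to~\eqref{eq:fac} and using~\eqref{eq:rules} gives~\eqref{eq:der1} and~\eqref{eq:der2}.

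Conversely, let $H$ be as in (b). Form the $G$-algebra $\aA+\eps\aA$, where $\eps$ is central, self-adjoint, and fixed by $G$, with $\eps^2=0$ and $\|x+\eps y\|:=\|x\|+\|y\|$. Put
\[
 r(\sigma):=s(\sigma)+\eps H(\sigma)s(\sigma),\qquad
 \aD:=\{b+\eps\delta(b) : b\in\aB_0\}.
\]
Since $\delta$ is a $^*$-derivation, $\aD$ is a unital $^*$-subalgebra. For the projection $p:=ss^*=\gamma(1)$, the identity $\delta(p)=\delta(p)p+p\delta(p)$ implies $s^*\delta(p)s=0$. By~\eqref{eq:der1} with $b=1$, this reads $s^*(H+H^*)s=0$. Thus $r^*r=1$, and $r$ is a frame. Expanding in $\eps$, we see that~\eqref{eq:der1} and~\eqref{eq:der2} say
\begin{align*}
 r(\sigma)\,(b+\eps\delta(b))\,r(\sigma)^*&=\gamma_\sigma(b)+\eps\delta(\gamma_\sigma(b)),\\
 r(\sigma)r(\pi)r(\sigma\otimes\pi)^*&=\omega(\sigma,\pi)+\eps\delta(\omega(\sigma,\pi)).
\end{align*}
By Lemma~\ref{lem:sub}, $\Gamma:=\aD[r]$ is an invariant $^*$-subalgebra of $\aA_0+\eps\aA_0$ with $P(\Gamma)=\aD$.

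The map $\Gamma\to\aA_0$, $x+\eps y\mapsto x$, is surjective by the definition of $\aA_0$. To see that it is injective, let $\eps y\in\Gamma$. Multiplying on the left by a preimage of $y^*$ gives $\eps y^*y\in\Gamma$. Then $\eps P(y^*y)\in\aD$, so $P(y^*y)=\delta(0)=0$ and $y=0$.

Hence $\Gamma=\{x+\eps\hat\delta(x) : x\in\aA_0\}$ for a linear map $\hat\delta\colon\aA_0\to\aA_0$. As $\Gamma$ is an invariant $^*$-subalgebra, $\hat\delta$ is an equivariant $^*$-derivation. As $\Gamma$ contains $\aD$ and the entries of $r$, the map $\hat\delta$ extends $\delta$ and sends $s$ to $Hs$. These values determine a derivation on $\aB_0[s]$.
\end{proof}

Let $\der_G(\aA_0)$ be the Lie algebra of equivariant $^*$-derivations of $\aA_0$. Its elements preserve $\aA_0^G=\aB_0$, so restriction to $\aB_0$ is a Lie algebra homomorphism. Denote its kernel by $\gau(\aA_0)$. By Theorem~\ref{thm:der}, its image is the set $\der(\aB_0)_{(\gamma,\omega)}$ of $^*$-derivations satisfying condition~(b). This is the Atiyah sequence of~\cite[Section~7.1]{SW22}:

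\begin{Corollary}
Restriction to $\aB_0$ gives an exact sequence of Lie algebras
\[
 0\longrightarrow\gau(\aA_0)\longrightarrow\der_G(\aA_0)\longrightarrow\der(\aB_0)_{(\gamma,\omega)}\longrightarrow0 .
\]
\end{Corollary}

\end{document}
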